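\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\S{\mathbb S}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\L{\mathcal L}
\def\hL{\widehat{\mathcal L}}
\def\G{\mathcal S}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{q}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Partially hyperbolic bundles]{Rigidity and its failure for bundles with fiberwise partially hyperbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Farrell and Gogolev made two conjectures on the rigidity of bundles that carry a fiberwise partially hyperbolic diffeomorphism with center of dimension one or two. We disprove the first. The frame flow of any closed oriented hyperbolic $3$-manifold gives infinitely many fiber homotopically trivial bundles over the $2$-sphere, with two-dimensional center, whose total spaces are pairwise non-homeomorphic. For one-dimensional center we prove a rigidity theorem that assumes neither dynamical coherence nor plaque expansivity. Over a simply connected base, either the center is tangent to a circle action and the bundle is associated to a principal circle bundle, or the bundle is fiber homotopically trivial. In the latter case it is topologically trivial once the center is uniquely integrable in a single fiber. As a consequence, the second conjecture holds for all $3$-dimensional fibers.
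\end{abstract}
\maketitle

\section{Partially hyperbolic bundles}
\subsection{The results}
Let $M\to E\stackrel{p}{\to}X$ be a \emph{smooth bundle}: the fiber $M$ is a closed connected manifold and the structure group is $\mathrm{Diff}(M)$. Write $M_x=p^{-1}(x)$. The bundle is \emph{fiber homotopically}, \emph{topologically} or \emph{smoothly trivial} if some continuous map $E\to M$ restricts on every fiber to a homotopy equivalence, a homeomorphism or a diffeomorphism, respectively. In the last case the diffeomorphisms are required to vary continuously in the smooth topology.

A diffeomorphism $g$ of $M$ is \emph{partially hyperbolic} if there are an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero continuous subbundles and an integer $k\ge1$ such that
$$
\|Dg^kv^s\|<\min(1,\|Dg^kv^c\|),\qquad \max(1,\|Dg^kv^c\|)<\|Dg^kv^u\|
$$
for all unit vectors $v^*\in E^*$ with a common base point. This includes the definition used in~\cite{FG}. A \emph{fiberwise partially hyperbolic diffeomorphism} of $E$ is a family of partially hyperbolic diffeomorphisms $f_x\colon M_x\to M_x$, continuous in the $C^1$ topology, with constant ranks. The splitting is then continuous on $E$.

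Farrell and Gogolev~\cite{FG} proved topological triviality for several classes of bundles with fiberwise Anosov dynamics. They proposed two extensions to partial hyperbolicity. In both, $X$ is a closed manifold or a finite simplicial complex, and $E$ carries a fiberwise partially hyperbolic diffeomorphism with $\dim E^c\le2$.

\begin{conj}[{\cite[Conjecture 7.3]{FG}}]\label{conj1}
If the bundle is fiber homotopically trivial, then it is topologically trivial.
\end{conj}

\begin{conj}[{\cite[Conjecture 7.4]{FG}}]\label{conj2}
If $X$ is simply connected and the $f_x$ are irreducible, then the bundle is topologically trivial.
\end{conj}

Here $g$ is \emph{irreducible} if neither $g$, nor a lift of $g$ to a finite cover, nor a map homotopic to one of these, fibers over a (topologically) partially hyperbolic or Anosov map of a manifold of lower dimension.

Our first result shows that Conjecture~\ref{conj1} is false, even over a simply connected base.

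\begin{theorem}\label{thm_example}
Let $N$ be a closed oriented hyperbolic $3$-manifold. Let $M^6$ be the manifold of pairs $(v,\ell)$, where $v$ is a unit tangent vector of $N$ and $\ell$ is a tangent line orthogonal to $v$. There are smooth bundles $M\to E_m\to\S^2$, $m=0,32,64,\dots$, such that
\begin{enumerate}
\item each $E_m$ carries a fiberwise partially hyperbolic diffeomorphism with $\dim E^c=2$;
\item each $E_m$ is fiber homotopically trivial, and $E_0=\S^2\times M$;
\item the total spaces $E_m$ are pairwise non-homeomorphic.
\end{enumerate}
\end{theorem}

The dynamics in these examples is parallel transport along geodesics. It preserves volume and has a smooth center foliation.

Our second result applies to every system with one-dimensional center. Such a center need not be tangent to a foliation~\cite{HHU}, so leaf conjugacies are not available. Recall that $E^c$ is \emph{uniquely integrable} if, up to parametrization, only one complete curve tangent to $E^c$ passes through each point.

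\begin{theorem}\label{thm_main}
Let $X$ be a simply connected closed manifold or finite simplicial complex. Assume that $M\to E\to X$ carries a fiberwise partially hyperbolic diffeomorphism with $\dim E^c=1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The center is uniquely integrable, and its leaves in a fiber $M$ are the orbits of a continuous locally free circle action. The bundle is topologically equivalent to $P\times_{\S^1}M$ for a principal circle bundle $P\to X$.
\item[(b)] The bundle is fiber homotopically trivial. If the center is uniquely integrable in at least one fiber, then the bundle is topologically trivial.
\end{enumerate}
\end{theorem}

Alternative (a) cannot be omitted. It contains the product of the Hopf fibration with an Anosov map of $\T^2$, the example that motivates irreducibility in~\cite{FG}.

\begin{cor}\label{cor}
In Theorem~\ref{thm_main} assume that the $f_x$ are irreducible and that $E^s$ or $E^u$ is one-dimensional. Then \textup{(b)} holds. If $\dim M=3$, the bundle is smoothly trivial. In particular, Conjecture~\ref{conj2} is true for $3$-dimensional fibers.
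\end{cor}

\begin{remark}
For topological triviality in (b) it is enough that some $f_x$ be joined, by a path of partially hyperbolic diffeomorphisms, to one with uniquely integrable center. Indeed, one can attach this path to $X$.
\end{remark}

\begin{remark}
The time-one map of an Anosov flow has uniquely integrable center and has non-compact center leaves. Hence Theorem~\ref{thm_main} removes the transitivity assumption from \cite[Theorem 4.1]{FG}.
\end{remark}

We do not settle Conjecture~\ref{conj2} in all dimensions. Section~\ref{sec_final} lists what remains.

\subsection{Earlier work and scheme of the proofs}
The proof of Theorem~\ref{thm_main} follows the plan of~\cite{FG}: use structural stability to reduce the structure group, and then find the homotopy type of the new group. We carry out this plan on the compact space $\L$ of \emph{all} complete center curves rather than on $M$. Persistence of these curves is due to Hirsch, Pugh and Shub~\cite{HPS}. It was used to study deformations of systems with one-dimensional center by Barthelm\'e, Fenley and Potrie~\cite{BFP} and by Martinchich~\cite{Mar}. To return from $\L$ to $M$ we use Aronszajn's observation~\cite{Aro} that the solution set of a continuous differential equation is a decreasing intersection of contractible compacta.

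The bundles of Theorem~\ref{thm_example} are products of $N$ with lens space bundles over $\S^2$. Ottenburger~\cite{Ott} studied $5$-manifolds of this kind and distinguished them by $\rho$-invariants. The principle that $\rho$-invariants survive multiplication by an aspherical manifold is due to Weinberger~\cite{Wei}. We prove directly the case that we need. Related questions, for dynamics that permutes the fibers of a bundle, are treated in~\cite{DDW}.

\section{The space of center curves}\label{sec_curves}
In this section and the next, $\dim E^c=1$ and $X$ is a finite simplicial complex. This suffices for Theorem~\ref{thm_main}. A closed manifold is homotopy equivalent to a finite complex, by a map whose image contains any prescribed point, and we can pull the bundle back. Fix a metric $d$ on $X$ and a continuous family of Riemannian metrics on the fibers.

\subsection{Center curves}
Let $\widehat E\to E$ be the double cover formed by the unit vectors of $E^c$. It carries a tautological continuous vector field $Y$, tangent to the fibers over $X$. Let $\hL_x$ be the set of integral curves $\gamma\colon\R\to\widehat E$ of $Y$ that lie over $x$. We also view them as unit speed $C^1$ curves in $M_x$ tangent to $E^c$.

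The union of the $\hL_x$ is compact in the compact-open topology. It carries the flow $(\varphi^t\gamma)(s)=\gamma(s+t)$ and the involution $\iota$ that reverses the direction of a curve. Since $Y$ is continuous and nowhere zero, the periods of $\varphi$ have a positive lower bound. Put
$$
\L_x=\hL_x/\iota,\qquad \L_E=\bigcup_{x\in X}\L_x,\qquad ev\colon\L_E\to E,\quad ev(\gamma)=\gamma(0).
$$
By Peano's theorem $ev$ is onto. It restricts to a homeomorphism $\L_x\to M_x$ exactly when the center is uniquely integrable in $M_x$.

For $0<\varepsilon\le1$ let $\widehat A_\varepsilon$ be the set of Lipschitz curves $\gamma\colon\R\to\widehat E$ that lie over a single point of $X$ and satisfy $\|\dot\gamma-Y(\gamma)\|\le\varepsilon$ almost everywhere. These sets are compact, because balls are convex, and they are $\iota$-invariant. The quotients $A_\varepsilon=\widehat A_\varepsilon/\iota$ decrease to $\L_E$ as $\varepsilon\to0$. Choose a continuous family $Y_\varepsilon$ of smooth vector fields on the fibers of $\widehat E$ with $\|Y_\varepsilon-Y\|\le\varepsilon$. By averaging, we may assume that $Y_\varepsilon$, like $Y$, changes sign under the deck involution.

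\begin{lemma}\label{lem_ce}
The map $ev\colon\L_x\to M_x$ is cell-like. In particular, $\L_x$ is connected.
\end{lemma}
\begin{proof}
Let $w$ be a unit center vector at $a\in M_x$. Then $ev^{-1}(a)$ is homeomorphic to the intersection of the compact sets $B_\varepsilon=\{\gamma\in\widehat A_\varepsilon:\gamma(0)=w\}$. For $T\in[0,\infty]$, keep $\gamma\in B_\varepsilon$ on $[-T,T]$ and continue it at both ends by the flow of $Y_\varepsilon$. This homotopy contracts $B_\varepsilon$ to a point. A decreasing intersection of contractible compacta has trivial shape.
\end{proof}

\begin{lemma}\label{lem_homotopy}
Let $X$ be connected and $M=M_{x_0}$. If $ev\colon\L_{x_0}\to M$ extends to a continuous map $r\colon\L_E\to M$, then $E$ is fiber homotopically trivial.
\end{lemma}
\begin{proof}
Extend $r$ by evaluation at $0$ to all curves of $A_1$ that lie over $x_0$. Now $r$ is a continuous map from a closed subset of $A_1$ to a manifold, so it extends to a neighborhood of that subset. By compactness this neighborhood contains some $A_\varepsilon$. The orbits of $Y_\varepsilon$ define a continuous section $s\colon E\to A_\varepsilon$ of the evaluation map. Then $r\circ s\colon E\to M$ is the identity on $M_{x_0}$. Since $X$ is connected, it is a homotopy equivalence on every fiber.
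\end{proof}

\subsection{Slides}
An \emph{equivalence} is a homeomorphism $h\colon\hL_x\to\hL_y$ that commutes with $\iota$ and satisfies
$$
h(\varphi^t\gamma)=\varphi^{a(\gamma,t)}h(\gamma),
$$
where $a$ is continuous and each $a(\gamma,\cdot)$ is an increasing homeomorphism of $\R$ fixing $0$. The function $a$ is determined by $h$. Compositions and inverses of equivalences are equivalences.

Let $\G_x$ be the set of continuous functions $\tau\colon\hL_x\to\R$ such that $\tau\circ\iota=-\tau$ and $t\mapsto t+\tau(\varphi^t\gamma)$ is strictly increasing for each $\gamma$. The \emph{slide}
$$
\sigma_\tau(\gamma)=\varphi^{\tau(\gamma)}\gamma
$$
is bijective on each orbit, so it is an equivalence. With the uniform topology and the product $\tau_1*\tau_2=\tau_2+\tau_1\circ\sigma_{\tau_2}$, the set $\G_x$ is a topological group. It is convex and therefore contractible. For an equivalence $h$ we have
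\begin{equation}\label{eq_conj}
h\sigma_\tau h^{-1}=\sigma_{\tau'},\qquad \tau'(h\gamma)=a(\gamma,\tau(\gamma)),
\end{equation}
and $\tau\mapsto\tau'$ is an isomorphism of topological groups $\G_x\to\G_y$.

Let $K_x=\{\tau\in\G_x:\sigma_\tau=id\}$. This normal subgroup is discrete, by the lower bound on periods. We topologize the group of slides as $\G_x/K_x$.

\begin{lemma}\label{lem_slides}
If $K_x=0$, the group of slides is contractible. If $K_x\ne0$, the center is uniquely integrable in $M_x$, and there is a subgroup $\S^1\subset\G_x/K_x$ whose inclusion is a weak homotopy equivalence. This circle acts locally freely on $\L_x=M_x$, and its orbits are the center leaves.
\end{lemma}
\begin{proof}
Let $0\ne\tau\in K_x$. Each $\tau(\gamma)$ is zero or a period of $\gamma$. Hence the zero set of $\tau$ is open, closed and $\iota$-invariant. Since $\L_x$ is connected, $\tau$ vanishes nowhere. So every complete center curve in $M_x$ is periodic.

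Suppose that $\gamma_1,\gamma_2\in\hL_x$ have the same initial point and direction. The curve equal to $\gamma_1$ on $(-\infty,0]$ and to $\gamma_2$ on $[0,\infty)$ belongs to $\hL_x$, so it is periodic too. Periodic curves that agree on a half-line are equal. Therefore $\gamma_1=\gamma_2$, and the center is uniquely integrable.

The product on $K_x$ is addition. By the first paragraph, evaluation at one curve embeds $K_x$ in the group of periods of that curve. Thus $K_x=\Z\tau_0$ for some $\tau_0$. By continuity $\tau_0$ is constant along orbits, so $\R\tau_0$ is a subgroup of $\G_x$. The circle $\R\tau_0/K_x$ has the required properties, because $\G_x\to\G_x/K_x$ is a covering with contractible total space.
\end{proof}

\subsection{Structural stability}
Choose a fiberwise smooth subbundle $\nu$ complementary to $E^c$. For nearby $x,y\in X$ choose diffeomorphisms $j_{xy}\colon M_x\to M_y$, continuous in $(x,y)$, with $j_{xx}=id$. For instance, embed $E$ fiberwise in $X\times\R^k$ and use nearest point projections.

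Given $\gamma\in\hL_x$ and $n\in\Z$, let $\gamma_n=f_x^n\circ\gamma$ and consider the tube
$$
\nu_n(r)=\{(t,v):t\in\R,\ v\in\nu_{\gamma_n(t)},\ \|v\|\le r\}.
$$
Since $E^c$ is uniformly continuous, there is $r>0$ such that $\exp\colon\nu_n(r)\to M_x$ is a local diffeomorphism, injective on balls of a fixed radius in the induced metric. These constants do not depend on $x$, $\gamma$ or $n$.

If $\varepsilon_0$ is small compared with $r$ and $y$ is close to $x$, then the maps $j_{xy}^{-1}f_y^{\pm1}j_{xy}$ lift to maps $\nu_n(\varepsilon_0)\to\nu_{n\pm1}(r)$ that send $(t,0)$ close to $(t,0)$. Call a point \emph{trapped} if all its forward and backward images under these lifts stay in the $\varepsilon_0$-tubes. We use the following theorem.

\medskip
\noindent{\bf Persistence of center curves.} {\it For sufficiently small $\varepsilon_0$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. If $d(x,y)<\delta$ and $\gamma\in\hL_x$, then the trapped points of $\nu_0(\varepsilon_0)$ form the graph of a section $v$ with $\|v\|\le\varepsilon$. The curve $c(t)=j_{xy}(\exp v(t))$ is $C^1$, is tangent to $E^c$, and has speed between $1/2$ and $2$.}
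\medskip

This is the persistence theorem for normally hyperbolic leaf immersions \cite[Theorems 6.1 and 6.8]{HPS}, applied to the disjoint union of the complete center curves. It does not require a foliation. The constants in the graph transform depend only on the hyperbolicity constants and on moduli of continuity, so they are uniform in our compact family; see also \cite[Section 4]{Mar}.

We call $c$ the \emph{continuation} of $\gamma$ to $M_y$. Let $h_{xy}(\gamma)\in\hL_y$ be its unit speed parametrization with origin $c(0)$. Note that $h_{xx}=id$.

\begin{prop}\label{prop_stability}
There is $\delta>0$ such that the following hold.
\begin{enumerate}
\item For $d(x,y)<\delta$ the map $h_{xy}\colon\hL_x\to\hL_y$ is an equivalence, and $h_{xy}(\gamma)$ is continuous in $(x,y,\gamma)$.
\item If $x,y,z$ are pairwise $\delta$-close, then $h_{yz}h_{xy}=h_{xz}\sigma_\tau$, where $\tau\in\G_x$ depends continuously on $z$.
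\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $(x_i,y_i,\gamma^i)\to(x,y,\gamma)$. By the bounds on speed, the continuations and their arc length functions converge along a subsequence. A limit of trapped points is trapped, so the limit is the continuation of $\gamma$. This proves continuity of $h_{xy}(\gamma)$ and of $a(\gamma,t)$, the signed length of $c|_{[0,t]}$. The construction does not depend on the origin or the direction of $\gamma$. Hence $h_{xy}$ commutes with $\iota$ and satisfies $h_{xy}(\varphi^t\gamma)=\varphi^{a(\gamma,t)}h_{xy}(\gamma)$. We prove bijectivity after (2).

In what follows, ``close'' and ``short'' refer to bounds that tend to $0$ with $\delta$, uniformly in all other data. Let $c_n$ be the continuation of $\gamma_n$ to $M_y$, parametrized so that $c_n(t)$ lies over $\gamma_n(t)$. The trapped set is invariant under the lifted maps. Therefore $f_y^{\pm1}c_n(t)$ is joined to $c_{n\pm1}(t)$ by a short arc of $c_{n\pm1}$. Let $b_n$ be the continuation of $c_n$ to $M_z$, with $b_n(t)$ lying over $c_n(t)$. Applying the same observation again gives:
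\begin{itemize}
\item $j_{xz}^{-1}b_n(t)$ is close to $\gamma_n(t)$;
\item $f_z^{\pm1}b_n(t)$ is joined to $b_{n\pm1}(t)$ by a short arc of $b_{n\pm1}$.
\end{itemize}
By the first property, $j_{xz}^{-1}b_n$ has a unique lift to $\nu_n(\varepsilon_0)$ whose value at $t$ is close to $(t,0)$. By the second, the lifts of $j_{xz}^{-1}f_z^{\pm1}j_{xz}$ carry these lifted curves into one another. So the lift of $j_{xz}^{-1}b_0$ consists of trapped points, and $b_0$ is a reparametrization of the continuation of $\gamma$ to $M_z$.

Let $\tau(\gamma)$ be the $t$-coordinate of the lift of $j_{xz}^{-1}b_0(0)$. It is small, odd under $\iota$, and continuous in $(z,\gamma)$. The $t$-coordinate of the lift at time $t$ is $t+\tau(\varphi^t\gamma)$. The lift is locally injective and lies in a graph, so this function is strictly monotone. It is increasing because $\tau$ is bounded. Thus $\tau\in\G_x$ and $h_{yz}h_{xy}=h_{xz}\sigma_\tau$, which proves (2).

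Taking $z=x$ shows that $h_{yx}h_{xy}$ is a slide. By symmetry so is $h_{xy}h_{yx}$. Hence $h_{xy}$ is a homeomorphism, which completes (1).
\end{proof}

\section{Proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor}}
\begin{proof}[Proof of Theorem~\ref{thm_main}]
Choose $x_0\in X$. If the center is uniquely integrable in some fiber, choose $x_0$ under that fiber. Write $M=M_{x_0}$, $\G=\G_{x_0}$ and $K=K_{x_0}$.

Let $\mathcal M_x$ be the set of equivalences $\hL_{x_0}\to\hL_x$ modulo pre-composition with slides. For nearby $x,y$, composition with $h_{xy}$ gives a bijection $\mathcal M_x\to\mathcal M_y$. By Proposition~\ref{prop_stability} and~(\ref{eq_conj}), these bijections satisfy the cocycle identity on nearby triples. They make $\bigsqcup_x\mathcal M_x$ into a covering space of $X$. Since $X$ is simply connected, the class of the identity extends to a section. Let $F_x$ be the set of equivalences in the class that this section assigns to $x$. The group $\G/K$ acts on $F_x$ freely and transitively.

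For $k\in F_x$ the formula $z\mapsto h_{xz}k$ defines a section of $F=\bigsqcup_zF_z$ over the $\delta/2$-ball around $x$. Consider a second such section, given by $k'\in F_y$, whose domain meets that of the first. Then $k'=h_{xy}k\sigma$ for a slide $\sigma$, and
$$
h_{yz}k'=h_{yz}h_{xy}k\sigma=(h_{xz}k)\,(k^{-1}\sigma_{\tau(z)}k)\,\sigma .
$$
So the transition functions are continuous, and $F\to X$ is a principal $\G/K$-bundle. The map $(k,\gamma)\mapsto k(\gamma)$ induces a continuous bijection of compact Hausdorff spaces, and hence a fiber preserving homeomorphism
\begin{equation}\label{eq_assoc}
F\times_{\G/K}\L_{x_0}\longrightarrow\L_E .
\end{equation}

Assume first that $K\ne0$. By~(\ref{eq_conj}), $K_x\neq0$ for all $x$. Lemma~\ref{lem_slides} shows that the center is uniquely integrable in every fiber, so $\L_E=E$. It also shows that $F$ reduces to a principal circle bundle $P$. Now~(\ref{eq_assoc}) gives alternative (a).

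Assume that $K=0$. Then the structure group is contractible, so $F$ has a section, which we may take to be the identity at $x_0$. By~(\ref{eq_assoc}) we get a fiber preserving homeomorphism $\Phi\colon X\times\L_{x_0}\to\L_E$. Lemma~\ref{lem_homotopy}, applied to $r=ev\circ pr_2\circ\Phi^{-1}$, shows that $E$ is fiber homotopically trivial.

Suppose in addition that the center is uniquely integrable in $M$. Then $\L_{x_0}=M$, and
$$
\Psi=ev\circ\Phi\colon X\times M\to E
$$
restricts to cell-like maps $\Psi_x\colon M\to M_x$, by Lemma~\ref{lem_ce}. A cell-like map between closed $n$-manifolds is a uniform limit of homeomorphisms. This is due to Siebenmann~\cite{Sie} for $n\ge5$ and to Quinn~\cite{Qui} for $n=4$. For $n=3$ it follows from Armentrout's theorem~\cite{Arm} and the Poincar\'e conjecture.

It remains to choose the approximations continuously in $x$. The homeomorphism group of $M$ is locally contractible~\cite{EK}. It is uniformly so in the supremum metric, because that metric is right invariant. Triangulate $X$ finely. Over each vertex $x$ choose a homeomorphism very close to $\Psi_x$. Then extend over successive skeleta, using uniform local contractibility in finitely many charts of $E$. There are only $\dim X$ steps, so the extension succeeds if the mesh and the initial errors are small enough. The result is a fiber preserving homeomorphism $X\times M\to E$.
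\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Replacing $f$ by its inverse if necessary, assume that $\dim E^u=1$. Suppose that (a) holds. Lift $f_{x_0}$ to a cover of degree at most two on which $E^u$ is oriented. The lifted center foliation is invariant and its leaves have bounded length. By Bohnet's theorem~\cite{Boh}, such a foliation has trivial holonomy, its leaf space is a torus, and the induced map is conjugate to a hyperbolic automorphism. This contradicts irreducibility, so (b) holds.

Let $\dim M=3$. All three invariant bundles are then one-dimensional. The manifold $M$ is aspherical~\cite{BI,Par}. For a closed aspherical $3$-manifold, the identity component of $\mathrm{Diff}(M)$ maps by a weak homotopy equivalence to the identity component of the space of self homotopy equivalences~\cite{Hat,Gab,MS,BK}. Hence a fiber homotopically trivial smooth $M$-bundle over a simply connected complex is smoothly trivial.
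\end{proof}

\section{Proof of Theorem~\ref{thm_example}}
\subsection{Construction of the bundles}
Write $N=\Gamma\backslash\mathbb H^3$. The oriented orthonormal frame bundle of $N$ is $\Gamma\backslash PSL(2,\C)$. The frame flow acts on it by right multiplication by $\mathrm{diag}(e^{t/2},e^{-t/2})$. It commutes with the right action of the circle
$$
U=\{\mathrm{diag}(z,\bar z):|z|=1\},
$$
which rotates a frame about its first vector. The element $z=i$ is the rotation by $\pi$, and the quotient by this rotation is $M$.

Let $g\colon M\to M$ be the time-one map of the induced flow. The adjoint action has eigenvalues $e^{-1}$, $1$ and $e$, each of real multiplicity two. So $g$ is partially hyperbolic with two-dimensional center.

For $m\in\Z$ let $\xi_m$ be the Hermitian line bundle over $\S^2$ with Chern number $m$, and let $S(\cdot)$ denote the unit sphere bundle. Set
$$
E_m=S(\xi_m)\times_UM .
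$$
Since $g$ commutes with $U$, it induces a fiberwise partially hyperbolic diffeomorphism of $E_m$. This proves (1).

The manifold $N$ is parallelizable. A framing identifies $M$ with $N\times L$, where $L=\S^3/\langle i\rangle$ is a lens space with fundamental group $\Z_4$. The circle $U$ acts on the second factor only, by scalar multiplication on $\S^3\subset\C^2$. Therefore
$$
E_m=N\times P_m,\qquad P_m=S(\xi_m\oplus\xi_m)/\langle i\rangle .
$$

\begin{lemma}\label{lem_fht}
If $32$ divides $m$, then $L\to P_m\to\S^2$ is fiber homotopically trivial.
\end{lemma}
\begin{proof}
Let $G(L)$ be the space of self homotopy equivalences of $L$. The clutching class of $P_m$ in $\pi_1(G(L),id)$ is the $m$-th power of the class of the $U$-action. The fundamental group of $L$ acts trivially on its homotopy groups. By the evaluation fibration and obstruction theory, $\pi_1(G(L),id)$ has a filtration whose quotients are subquotients of
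$$
\pi_1L=\Z_4,\quad H^1(L;\pi_2L)=0,\quad H^2(L;\pi_3L)=\Z_4,\quad H^3(L;\pi_4L)=\Z_2 .
$$
Its order therefore divides $32$.
\end{proof}

This proves (2). Statement (3) is a consequence of the next proposition.

\begin{prop}\label{prop_nonhomeo}
If $N\times P_m$ is homeomorphic to $N\times P_{m'}$, then $|m|=|m'|$.
\end{prop}

\subsection{Twisted signatures}
Let $W$ be a compact oriented topological manifold of dimension $2k$. Let $V$ be a flat bundle over $W$ with a parallel non-degenerate Hermitian form, possibly indefinite. The cup product on $H^k(W,\partial W;V)$, multiplied by $i$ when $k$ is odd, is a Hermitian form. Denote its signature by $\operatorname{sign}(W;V)$.

We use the following standard properties~\cite{Mey}. They follow from Poincar\'e--Lefschetz duality and the K\"unneth formula, so they hold for topological manifolds. The signature is a bordism invariant of closed manifolds with flat bundles. It is additive under gluing along boundary components. It is multiplicative, up to a sign depending only on the dimensions, under products with a closed manifold.

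Let $\chi$ be a faithful character of $\Z_4$, viewed as a flat line bundle. The oriented bordism group $\Omega_5(B\Z_4)$ is finite. Let $r$ be its order. For each $m$, choose a smooth compact oriented $6$-manifold $Q_m$ over $B\Z_4$ whose boundary consists of $r$ copies of $P_m$.

\begin{lemma}\label{lem_rho}
We have $|\operatorname{sign}(Q_m;\chi)|=2r|m|$.
\end{lemma}
\begin{proof}
Close up the four-fold cover of $Q_m$ with $r$ copies of the disk bundle of $\xi_m\oplus\xi_m$. This gives a closed smooth $6$-manifold $W$ with a $\Z_4$-action. The generator $i$ fixes $r$ copies of $\S^2$ and rotates their normal bundles by $\pi/2$.

The disk bundle has no third cohomology. Hence, by additivity, the signatures of the isotypic parts of $H^3(W;\C)$ are the twisted signatures of $Q_m$. In dimension six, complex conjugation of a character reverses the sign of the signature. So the two real characters contribute nothing, and the $G$-signature is
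$$
\operatorname{Sign}(i,W)=\pm2i\operatorname{sign}(Q_m;\chi).
$$
Put $e=c_1(\xi_m)$. Since $e^2=0$, we have $\coth(e+\pi i/4)=-i+2e$. The Atiyah--Singer $G$-signature theorem \cite[Section 6]{AS} gives
$$
\operatorname{Sign}(i,W)=\pm r\,\bigl\langle\coth^2(e+\pi i/4),[\S^2]\bigr\rangle=\pm4irm .
$$
Comparing the two formulas proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_nonhomeo}]
Let $H\colon N\times P_m\to N\times P_{m'}$ be a homeomorphism. Both fundamental groups are $\Gamma\times\Z_4$, and $H_*$ preserves the torsion subgroup $\Z_4$. By Mostow rigidity, the induced outer automorphism of $\Gamma$ comes from an isometry of $N$. After composing with the inverse of this isometry, we may assume that
$$
H_*(\gamma,a)=(\gamma,\pm a+\psi(\gamma))
$$
for a homomorphism $\psi\colon\Gamma\to\Z_4$. By Agol's theorem~\cite{Ag}, some finite index subgroup of $\ker\psi$ defines a cover of $N$ that fibers over the circle. The map $H$ lifts to the corresponding covers. So we may assume that $\psi=0$ and that $N$ fibers over the circle, with fiber a closed oriented surface $\Sigma$ of genus at least two.

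Lift $H$ to the infinite cyclic covers:
$$
\widetilde H\colon\Sigma\times P_m\times\R\to\Sigma\times P_{m'}\times\R .
$$
For large $T$, the region $C$ between $\Sigma\times P_m\times\{0\}$ and $\widetilde H^{-1}(\Sigma\times P_{m'}\times\{T\})$ is an invertible topological cobordism, hence an $h$-cobordism. It inherits a map to the aspherical space $\Sigma\times B\Z_4$. By the form of $H_*$, the restriction of this map to either end is homotopic to the product of $id_\Sigma$ and a classifying map, possibly composed with inversion in $\Z_4$. Orient the pieces compatibly and form the closed topological $8$-manifold
$$
Z=(\Sigma\times Q_m)\cup rC\cup(\Sigma\times Q_{m'})\longrightarrow\Sigma\times B\Z_4 .
$$

Let $V$ be the flat $SU(1,1)$-bundle over $\Sigma$ given by a lift of a Fuchsian representation. By Meyer's formula~\cite{Mey}, $\operatorname{sign}(\Sigma;V)$ is a non-zero multiple of the Euler characteristic of $\Sigma$.

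Oriented topological bordism is a homology theory, by topological transversality~\cite{KS,Qui}. Also $B\Z_4$ has the rational homology of a point. Hence some multiple of $Z$ is bordant, over $\Sigma\times B\Z_4$, to the same multiple of $Z$ equipped with the constant map to $B\Z_4$. It follows that
\begin{equation}\label{eq_sign}
\operatorname{sign}(Z;V\otimes\chi)=\operatorname{sign}(Z;V).
\end{equation}

We compute both sides by additivity. The $h$-cobordism $C$ contributes zero, since its cohomology with any local coefficients injects into that of its boundary. The untwisted signature of a $6$-manifold is zero, so the right side of~(\ref{eq_sign}) vanishes. The left side equals
$$
\pm\operatorname{sign}(\Sigma;V)\bigl(\operatorname{sign}(Q_m;\chi)\pm\operatorname{sign}(Q_{m'};\chi)\bigr),
$$
where the inner sign accounts for the orientation and for the possible replacement of $\chi$ by $\bar\chi$. Lemma~\ref{lem_rho} now gives $|m|=|m'|$.
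\end{proof}

\section{Final remarks}\label{sec_final}
\subsection{Two-dimensional center}
The bundles of Theorem~\ref{thm_example} are twisted by a circle action along the center, just as in alternative (a) of Theorem~\ref{thm_main}. They differ from the Hopf example of~\cite{FG} in that the circle orbits have finite order in $\pi_1(M)$. This is what allows the twisting to disappear in homotopy theory. The map $g$ fibers over the time-one map of the geodesic flow of $N$, so it is reducible. Our examples therefore leave Conjecture~\ref{conj2} open for two-dimensional center.

\subsection{One-dimensional center}
For fibers of dimension at least four, Theorem~\ref{thm_main} reduces Conjecture~\ref{conj2} with one-dimensional center to the following two questions.

\begin{q}
In alternative \textup{(a)}, does the center foliation have trivial holonomy in some finite cover of $M$?
\end{q}

\begin{q}
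Suppose that alternative \textup{(a)} fails and that the center is uniquely integrable in no fiber. Is the bundle topologically trivial?
\end{q}

In the setting of the second question, our proof shows that $E$ is the image of the product $X\times\L_{x_0}$ under a fiberwise cell-like map. The approximation theorems used above do not apply, because $\L_{x_0}$ need not be a manifold.

\begin{thebibliography}{DDW}
\bibitem[Ag]{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013).
\bibitem[Arm]{Arm} S.~Armentrout, \emph{Cellular decompositions of $3$-manifolds that yield $3$-manifolds}, Mem. Amer. Math. Soc. 107 (1971).
\bibitem[Aro]{Aro} N.~Aronszajn, \emph{Le correspondant topologique de l'unicit\'e dans la th\'eorie des \'equations diff\'erentielles}, Ann. of Math. 43 (1942).
\bibitem[AS]{AS} M.~F.~Atiyah, I.~M.~Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968).
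\bibitem[BK]{BK} R.~Bamler, B.~Kleiner, \emph{Diffeomorphism groups of prime $3$-manifolds}, J. Reine Angew. Math. 806 (2024).
\bibitem[BFP]{BFP} T.~Barthelm\'e, S.~Fenley, R.~Potrie, \emph{Collapsed Anosov flows and self orbit equivalences}, Comment. Math. Helv. 98 (2023).
\bibitem[Boh]{Boh} D.~Bohnet, \emph{Codimension-$1$ partially hyperbolic diffeomorphisms with a uniformly compact center foliation}, J. Mod. Dyn. 7 (2013).
\bibitem[BI]{BI} D.~Burago, S.~Ivanov, \emph{Partially hyperbolic diffeomorphisms of $3$-manifolds with abelian fundamental groups}, J. Mod. Dyn. 2 (2008).
\bibitem[DDW]{DDW} J.~DeWitt, M.~Doucette, O.~Wang, \emph{Smooth models of fibered partially hyperbolic systems}, arXiv:2511.00697.
\bibitem[EK]{EK} R.~Edwards, R.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971).
\bibitem[FG]{FG} F.~T.~Farrell, A.~Gogolev, \emph{On bundles that admit fiberwise hyperbolic dynamics}, Math. Ann. 364 (2016); arXiv:1403.4221.
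\bibitem[Gab]{Gab} D.~Gabai, \emph{The Smale conjecture for hyperbolic $3$-manifolds}, J. Differential Geom. 58 (2001).
\bibitem[Hat]{Hat} A.~Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology 15 (1976); \emph{A proof of the Smale conjecture}, Ann. of Math. 117 (1983).
\bibitem[HPS]{HPS} M.~Hirsch, C.~Pugh, M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem[KS]{KS} R.~Kirby, L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.
\bibitem[Mar]{Mar} S.~Martinchich, \emph{Global stability of discretized Anosov flows}, J. Mod. Dyn. 19 (2023); arXiv:2204.03825.
\bibitem[MS]{MS} D.~McCullough, T.~Soma, \emph{The Smale conjecture for Seifert fibered spaces with hyperbolic base orbifold}, J. Differential Geom. 93 (2013).
\bibitem[Mey]{Mey} W.~Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln}, Bonner Math. Schriften 53 (1972).
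\bibitem[Ott]{Ott} S.~Ottenburger, \emph{Simply and tangentially homotopy equivalent but non-homeomorphic homogeneous manifolds}, arXiv:1102.5708.
\bibitem[Par]{Par} K.~Parwani, \emph{On $3$-manifolds that support partially hyperbolic diffeomorphisms}, Nonlinearity 23 (2010).
\bibitem[Qui]{Qui} F.~Quinn, \emph{Ends of maps III: dimensions $4$ and $5$}, J. Differential Geom. 17 (1982).
\bibitem[HHU]{HHU} F.~Rodriguez Hertz, J.~Rodriguez Hertz, R.~Ures, \emph{A non-dynamically coherent example on $\T^3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).
\bibitem[Sie]{Sie} L.~Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972).
\bibitem[Wei]{Wei} S.~Weinberger, \emph{Higher $\rho$-invariants}, Contemp. Math. 231 (1999); arXiv:math/9712290.
\end{thebibliography}
\end{document}
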